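\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\be}{{\bf e}}
\newcommand{\ii}{{\rm i}}

\title{Generic uniqueness in the crystallographic phase problem
at finite resolution for all space groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every space group in every dimension $d$, a generic
crystal with $N\ge 7$ point atoms in the asymmetric unit is determined up to
translation and inversion by its $O(N)$ diffraction intensities of lowest
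order. The positive weights of the atoms may be known or unknown.
This order is optimal, whereas arguments which first recover the
interatomic vectors use on the order of $N^2$ intensities.
For centrosymmetric groups and known weights we also find the constant:
$dN+O(N^{1-1/d})$ symmetry-independent intensities suffice, and fewer than
$dN-d$ do not. The proofs move one atom of a hypothetical second solution
and use non-archimedean absolute values to show that only a bounded number
of atoms of the first solution can move with it.
\end{abstract}

\noindent {\it Math Subject Classification (2020):} 42A63, 20H15, 14P10, 94A12.

\section{Introduction}

X-ray diffraction measures the absolute values of finitely many Fourier
coefficients of a crystal, but not their phases. The direct methods of
crystallography rest on the premise that these data still determine a
crystal made of atoms, because the intensities outnumber the unknown
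coordinates (e.g.\ \cite{hauptman}). A count of equations, however, does not
prove uniqueness. It is therefore a basic problem to decide whether a
crystal with $N$ independent atoms is determined by its intensities of
lowest order, once their number is a sufficiently large multiple of $N$.
Since special configurations can share all of their intensities
\cite{rosenblatt-seymour}, the problem has to be posed for generic crystals.

The algebraic study of the problem goes back to \cite{ott} and
\cite{avrami}. For equal atoms, Buhler and Reichstein
\cite{buhler-reichstein} showed that all the intensities together generate
the field of structure invariants. Finite sufficient sets of intensities
are given in \cite{cervellino-ciccariello}, \cite{beinert-plonka} and
\cite{beinert-rezaei}. These works first recover all the interatomic
vectors, and so they use on the order of $N^2$ intensities. Beinert and
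Rezaei \cite[Section 7]{beinert-rezaei} ask whether fewer suffice. At the
other extreme, the many solutions which arise from a minimum number of
intensities are counted in \cite{alasadi-2012,alasadi-2014}. A linear bound
was conjectured for signals on a grid in \cite{bendory-edidin}, where
continuous signals and prescribed types of atoms are listed among the
remaining gaps of the theory. A linear bound is proved in \cite{bdes} for
semialgebraic models after a generic linear change of coordinates, which is
not available for the atomic model. Symmetry is a further difficulty. Nearly
all real crystals have a nontrivial space group. Such crystals form a null
set among all configurations of their atoms, so a theorem on generic
configurations without symmetry says nothing about them.

In this paper we solve the problem for point atoms and every space group.
At the resolution in question the interatomic vectors far outnumber the
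data, and we do not try to recover them one by one. Instead we observe that
a second solution, if it exists generically, moves together with the first.
Moving two or three of its atoms gives a linear relation among tangent
vectors of the first solution. The coefficients of this relation depend on
a bounded number of parameters. Hence almost all atoms of the first solution
remain generic over them, and this suffices to extend the relation from the
measured frequencies to all frequencies.

As an illustration, take the space group $P2_12_12_1$, which is common among
proteins. A cell contains $4N$ atoms and about $16N^2$ interatomic vectors.
Theorem~\ref{thm:main} shows that the intensities with indices up to a
constant multiple of $N^{1/3}$ determine a generic crystal. For a cell of
fixed shape, this is a resolution proportional to the mean spacing of the
atoms. For the centrosymmetric group $P2_1/c$, which is common among small
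molecules, Theorem~\ref{thm:centro} shows that $3N+O(N^{2/3})$ independent
intensities determine the $3N$ coordinates.

The proof depends on two facts about generic structures, one on their
difference sets and one on exponential polynomials attached to them.
Neither involves the intensities of a second solution, and we treat them
separately in Section~\ref{sec:facts}. We also use two familiar ideas.
Deriving uniqueness from infinitesimal independence is standard for secant
varieties \cite{chiantini-ciliberto,casarotti-mella}. Giving generic
quantities widely separated sizes, so that a relation splits into its
terms, is used for instance in \cite{sei-aoki-takemura} and, in the tropical
form which we need, in \cite{draisma}.

The paper is arranged as follows. Section~\ref{sec:prelim} contains
definitions and a non-cancellation lemma. The main theorem is stated in
Section~\ref{sec:main}. After the preparations of Section~\ref{sec:facts},
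it is proved in Section~\ref{sec:proof}. In Section~\ref{sec:centro} we
obtain the sharp constant for centrosymmetric groups and give examples.
Section~\ref{sec:discussions} describes what remains open.

\section{Preliminaries and a non-cancellation lemma}
\label{sec:prelim}

In this section we fix the model, reduce uniqueness to a statement on
generic pairs of solutions, and prove a lemma on exponential polynomials.

\subsection{Preliminaries on crystal structures}

Let $d\ge1$, $\T=\R^d/\Z^d$ and $e(t)=\exp(2\pi\ii t)$. A space group with
translation lattice $\Z^d$ induces a finite group $G$ of maps
$\gamma y=R_\gamma y+\tau_\gamma$ of $\T$, where the matrices
$R_\gamma\in GL_d(\Z)$ are distinct. We choose the origin so that all
$\tau_\gamma$ are rational. The group is {\em centrosymmetric} if
$R_\gamma=-1$ for some $\gamma$, and then we also arrange that this element
is $y\mapsto -y$. Put $\kappa=2$ if $G$ is centrosymmetric and $\kappa=1$
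otherwise.

A {\em structure} $\theta=(x,a)$ consists of positions
$x=(x_1,\dots,x_N)\in\T^N$ and weights $a\in\R_{>0}^N$. The parameter space
is $\Theta=\T^N\times\{a\}$ if the weights are known, and
$\Theta=\T^N\times\R_{>0}^N$ if they are unknown. Known weights are
arbitrary; for instance they may all be equal. Let $X_k=Gx_k$ be the $k$-th
orbit and let $X$ be the union of the orbits. A point $u=\gamma x_k$ of $X$
is labelled by $(\gamma,k)$ and has weight $a_u=a_k$. Sums over $X$ run over
the labels. For a second structure $\theta'$ we write $x'_j$, $a'_j$, $X'_j$
and $X'$.

The structure factor and the intensity at $h\in\Z^d$ are
\[
F_\theta(h)=\sum_{u\in X}a_u e(h\cdot u),\qquad
I_\theta(h)=|F_\theta(h)|^2=\sum_{u,v\in X}a_ua_v\,e(h\cdot(u-v)).
\]
Two structures are {\em equivalent} if their measures $\sum_u a_u\delta_u$
correspond under a map $y\mapsto\pm y+t$. Equivalent structures have the
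same intensities. Algebraic subsets of $\Theta$ are defined by polynomials
in the weights and in $\cos 2\pi x_{k\alpha}$, $\sin 2\pi x_{k\alpha}$,
where $x_{k\alpha}$ is the $\alpha$-th coordinate of $x_k$.

\begin{definition}
A finite set $H\subset\Z^d$ determines a generic structure if the following
holds for all $\theta$ outside a proper algebraic subset of $\Theta$: every
$\theta'\in\Theta$ with $I_{\theta'}=I_\theta$ on $H$ is equivalent to
$\theta$.
\end{definition}

Note that $\theta'$ is not assumed to be generic or close to $\theta$.

\subsection{Generic pairs}

Let $\F_a$ be the field generated by the roots of unity and
$a_1,\dots,a_N$. We call $\theta$ {\em independent} if the $dN$ numbers
$e(x_{k\alpha})$ are algebraically independent over $\F_a$. Since $\F_a$ is
countable, almost every $\theta$ is independent. For a given $H$ put
\[
Z=\{(\theta,\theta')\in\Theta^2\mid I_\theta=I_{\theta'}\mbox{ on }H\}.
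\]
We call $(\theta,\theta')\in Z$ a {\em generic pair} if
\begin{itemize}
\item[(G1)] $\theta$ and $\theta'$ are both independent;
\item[(G2)] near this point $Z$ is an analytic manifold, and both of its
projections to $\Theta$ are submersions;
\item[(G3)] every relation $y-y'=u-v$ among labelled points $y,y'\in X'$ and
$u,v\in X$ which holds at this point holds on a neighborhood of it in $Z$.
\end{itemize}

\begin{lemma}\label{lem:pairs}
If the two members of every generic pair are equivalent, then $H$ determines
a generic structure.
\end{lemma}

\begin{proof}
We use standard facts on the dimension of semialgebraic sets \cite{bcr}.
Let $\Phi(\theta)=(I_\theta(h))_{h\in H}$ and let $Y$ be the Zariski closure
of $\Phi(\Theta)$. It is irreducible, and its dimension $r$ is the maximal
rank of $\Phi$. The points where the rank is less than $r$ have an image of
dimension less than $r$. Let $Y_0$ be the union of the Zariski closure of
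this image and the singular locus of $Y$. Then $\Phi^{-1}(Y_0)$ is a proper
algebraic subset of $\Theta$.

Let $(\theta,\theta')\in Z$ with $\Phi(\theta)\notin Y_0$. At both $\theta$
and $\theta'$ the map $\Phi$ is a submersion to the manifold
$Y\setminus Y_0$. Hence (G2) holds on a connected neighborhood of
$(\theta,\theta')$ in $Z$. On this neighborhood (G1) holds almost
everywhere, because a submersion pulls null sets back to null sets. So does
(G3), because a nonzero analytic function vanishes only on a null set.
Thus $(\theta,\theta')$ is a limit of generic pairs. Equivalence is a closed
relation since $\T$ is compact, and the lemma follows.
\end{proof}

\subsection{A non-cancellation lemma}

By an {\em exponential polynomial} we mean a function on $\Z^d$ given by a
finite sum
\[
E(h)=\sum_{\omega\in\T}q_\omega(h)\,e(h\cdot\omega),
\]
where the $q_\omega$ are complex polynomials of degree at most three.
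The $q_\omega$ are uniquely determined by $E$, and the $\omega$ with
$q_\omega\ne0$ are the {\em frequencies} of $E$. A {\em cube of side} $L$ is
a translate of $\{1,\dots,L\}^d$ in $\Z^d$. In the $\alpha$-th coordinate
$E$ satisfies the linear recurrence with characteristic polynomial
\begin{equation}\label{eq:recurrence}
\prod_\omega\,(t-e(\omega_\alpha))^4,
\end{equation}
the product being over the frequencies. The recurrence can be solved in both
directions. Therefore an exponential polynomial with at most $b$ frequencies
is zero if it vanishes on a cube of side $4b$.

Let $z_1,\dots,z_s\in\C$ be algebraically independent over a subfield $\F$.
Then $\C$ has a non-archimedean absolute value $\|\cdot\|$ which is trivial
on $\F$ and takes prescribed positive values at $z_1,\dots,z_s$. Indeed, one
completes the $z_i$ to a transcendence basis, takes a Gauss norm and extends
it to the algebraic closure. Given such an absolute value, we define the
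{\em slope} of $\omega\in\T$ by
\[
w(\omega)=(\log\|e(\omega_\alpha)\|)_{\alpha=1}^d\in\R^d .
\]
The map $w$ is additive, $w(\gamma y)=R_\gamma w(y)$, and
$\|e(h\cdot\omega)\|=\exp(h\cdot w(\omega))$. We write $E_w$ for the part of
$E$ whose frequencies have slope $w$, and put
\[
\nu(E_w)=\sup_{h\in\Z^d}\|E_w(h)\|\exp(-h\cdot w).
\]
This is finite because integers have absolute value at most one.

\begin{lemma}[Non-cancellation lemma]\label{lem:noncancel}
Let $E\neq0$ be an exponential polynomial. Suppose that each $E_w$ has at
most $b$ frequencies, and that each coordinate takes at most $M$ values on
the slopes of the frequencies of $E$. Then every cube of side at least
$3d(4b)^dM$ contains a point $h$ with
\[
\|E(h)\|=\max_w\ \nu(E_w)\exp(h\cdot w).
\]
\end{lemma}

\begin{proof}
Put $r=4b$. For $E_w$, all roots of (\ref{eq:recurrence}) have absolute
value $\exp(w_\alpha)$. By the ultrametric inequality, the value of
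$\|E_w(h)\|\exp(-h\cdot w)$ at a point of a coordinate line is at most its
maximum on the $r$ preceding points, and likewise for the $r$ following
points. Applying this in each direction, we see that $\nu(E_w)$ is attained
in every cube of side $r$.

For $E_w\ne0$ let $\ell_w(h)=\log\nu(E_w)+h\cdot w$, and let $W(h)$ be the
set of $w$ maximizing $\ell_w(h)$. It now suffices to find a subcube of side
$r$ on which $W(h)$ is one fixed singleton.

If $w\in W(h)$ and $w'\in W(h+\be_\alpha)$, where $\be_\alpha$ is a unit
coordinate vector, then $w_\alpha\le w'_\alpha$. Call the edge
$\{h,h+\be_\alpha\}$ bad if the $\alpha$-th coordinate is not constant on
$W(h)\cup W(h+\be_\alpha)$. By the monotonicity, each gap between
consecutive values of this coordinate is crossed by at most two edges of a
given line. Hence a cube of side $rn$ contains at most $2dM(rn)^{d-1}$ bad
edges. For $n=3dMr^{d-1}$ this is less than $n^d$, so one of its $n^d$
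disjoint subcubes of side $r$ contains no bad edge.

On that subcube every $W(h)$ is a singleton, since all coordinates are
constant on it. If $W(h)=\{w\}$ and $W(h+\be_\alpha)=\{w'\}$ there, then
$\ell_w-\ell_{w'}$ has the same value at the two points. This value is both
nonnegative and nonpositive, and so $w=w'$.
\end{proof}

\section{Uniqueness at finite resolution}
\label{sec:main}

In this section we first note how many intensities are necessary. We then
state the main theorem, which says that this number is of the right order.

We have $I_\theta(R_\gamma^{\top}h)=I_\theta(h)$ for all $\gamma\in G$. Let
$m(H)$ be the number of orbits of the group $\{R_\gamma^\top\}$ which meet
$H$.

\begin{proposition}\label{prop:lower}
If $m(H)<dN-d$, then $H$ does not determine a generic structure.
\end{proposition}

\begin{proof}
The map $\Phi$ in the proof of Lemma~\ref{lem:pairs} has rank at most
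$m(H)$. Consider the nonempty open set where its rank is maximal and the
points of $X$ are distinct. The fiber through a point of this set has
dimension at least $dN-m(H)>d$. An equivalence class meeting this set has
dimension at most $d$, because each map $y\mapsto\pm y+t$ accounts for
finitely many of its members.
\end{proof}

\begin{theorem}\label{thm:main}
For every space group there is a constant $C=C(G)$ with the following
property. Let $N\ge7$, and let the weights be known or unknown. Then every
finite $H\subset\Z^d$ which contains a cube of side at least $CN^{1/d}$
determines a generic structure.
\end{theorem}

The cube may lie anywhere, so the intensities nearest to the origin may be
missing. In an experiment $H$ consists of the lattice points of an
ellipsoid. Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}
immediately give the following.

\begin{corollary}\label{cor:resolution}
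Let $K\subset\R^d$ be a compact convex set with $0$ in its interior, and put
$H_L=\Z^d\cap LK$. There are $c,C>0$, depending only on $G$ and $K$, such
that for $N\ge7$ the set $H_L$ determines a generic structure if
$L\ge CN^{1/d}$, and does not if $L\le cN^{1/d}$.
\end{corollary}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, using the two
propositions of the next section. The size of the constant is taken up in
Sections~\ref{sec:centro} and~\ref{sec:discussions}.

\section{Some basic facts on independent structures}
\label{sec:facts}

Throughout this section $\theta$ is independent. Then $1$ and the
$x_{k\alpha}$ are linearly independent over $\Q$. Suppose that the image of
$s\in\T$ in $\R^d/\Q^d$ has the form $\sum_kM_kx_k$ with rational matrices
$M_k$. These matrices are unique. We call $(M_k)$ the {\em linear part} of
$s$ and $\{k\mid M_k\ne0\}$ its {\em support}. The linear part of
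$\gamma x_k$ has the single nonzero entry $R_\gamma$. Comparing linear parts
gives the following lemma.

\begin{lemma}\label{lem:differences}
\begin{itemize}
\item[(1)] The $N|G|$ points of $X$ are distinct modulo $\Q^d$.
\item[(2)] If $u,v\in X$ lie in different orbits, then $u-v$ has exactly
$\kappa$ representations as a difference of points of $X$. For $\kappa=2$
the second one is $(-v)-(-u)$.
\item[(3)] A nonzero element of $\T$ has at most $\max(2,|G|)$ such
representations.
\end{itemize}
\end{lemma}

We first show that the differences between distinct orbits determine $X$.

\begin{proposition}\label{prop:differences}
Let $\theta$ and $\theta'$ be independent and $N\ge7$. Suppose that
$y-y'\in X-X$ whenever $y$ and $y'$ lie in different orbits of $X'$. Then
there are a sign $\epsilon$, a point $t\in\T$ and a permutation $\sigma$
such that $X'_j=t+\epsilon X_{\sigma(j)}$ for all $j$.
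\end{proposition}

\begin{proof}
Supports are taken with respect to $\theta$. Every difference of points of
$X'$ has a linear part, as we see by passing through another orbit if
necessary. Define the distance of two points as the size of the support of
their difference. Points in different orbits of $X'$ are at distance at most
two.

We first find $c\in\T$ and points $y_1,\dots,y_5$ in five different orbits
of $X'$ such that the supports of the $y_i-c$ are distinct singletons. Let
$S_j$ be the support of $x'_j-x'_1$ for $j\ge2$. Since $\theta'$ is
independent, the union of any $s$ of these sets has at least $s$ elements.
If all $S_j$ are singletons, they are distinct and we take $c=x'_1$.
Otherwise, note that an $S_j$ with two elements meets every other $S_l$, by
the bound on distances. The union of all $S_j$ has at least six elements, so
the two-element sets form a star with a center $k$ and at least five leaves.
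Choose five indices $j$ with distinct leaves. By the bound on distances, the
linear parts of these $x'_j-x'_1$ have the same $k$-th entry $M$, which is
an integer matrix. We take $c=x'_1+Mx_k$.

Let $y\in X'$. At least four of the $y_i$ lie outside its orbit. The
distance from $y$ to $c$ is at most three, so for one of these $y_i$ the
supports of $y-c$ and $y_i-c$ are disjoint. It follows that the support of
$y-c$ has at most one element. By Lemma~\ref{lem:differences}(1) for
$\theta'$, it is empty for at most one point, which we call $y_0$ if it
exists.

Join $y,y'\in X'\setminus\{y_0\}$ if they lie in different orbits and the
supports $\{k\}$ of $y-c$ and $\{l\}$ of $y'-c$ are different. This graph is
connected, because the $y_i$ are joined to one another and every vertex is
joined to one of them. For an edge we can write
\[
y-y'=\epsilon(u-v),\qquad u\in X_k,\quad v\in X_l,\quad\epsilon=\pm1,
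\]
where we take $\epsilon=1$ if $G$ is centrosymmetric. Then $y-c$ and
$\epsilon u$ have the same linear part, so $y$ alone determines $\epsilon$
and $u$. In the same way $y'$ determines $\epsilon$ and $v$. Since
$y-\epsilon u=y'-\epsilon v$, both $\epsilon$ and $t=y-\epsilon u$ are
constant on the graph. Hence $V=\epsilon(X'-t)$ is contained in $X$, except
possibly for one point $v_0=\epsilon(y_0-t)$ with empty support.

The action of $G$ on $X'$ becomes an action on $V$ of the form
$v\mapsto\gamma v+s_\gamma$. For all but at most two $v\in V$, both $v$ and
$\gamma v+s_\gamma$ lie in $X$. So $s_\gamma$ has at least $N|G|-2$
representations as a difference, and $s_\gamma=0$ by
Lemma~\ref{lem:differences}(3). Thus each $\epsilon(X'_j-t)$ is a $G$-orbit
with $|G|$ points. If $v_0$ exists, its whole orbit lies outside $X$, and so
$G$ is trivial. But then $v_0-v$, for $v\in V\cap X$, is an element of $X-X$
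with a one-element support, which is impossible for trivial $G$. Therefore
$V=X$.
\end{proof}

The next proposition concerns sums with about $N^2$ frequencies, of the
shape of a derivative of $I_\theta$. It says that $O(N)$ values detect such
a sum. The sets $U$ and $\Omega$ may depend on $\theta$ in any way, and this
is the point of the statement.

\begin{proposition}\label{prop:extension}
For every $b$ there is a constant $C=C(G,b)$ with the following property.
Let $\theta$ be independent, and let $U,\Omega\subset\T$ have at most $b$
elements each. Let $P_u,P'_u$, $u\in X$, be exponential polynomials with
frequencies in $U$, such that $P'_{-u}=P_u$ if $G$ is centrosymmetric. Let
$E^0$ be an exponential polynomial with frequencies in
$\Omega+(\{0\}\cup X\cup-X)$. Suppose that
\begin{equation}\label{eq:E}
E(h)=\sum_{u,v\in X}a_ua_v\big(P_u(h)+P'_v(h)\big)e(h\cdot(u-v))+E^0(h)
\end{equation}
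vanishes on a cube $Q$ of side at least $CN^{1/d}$. Then $E=0$ on $\Z^d$.
Moreover, after deleting at most $C$ orbits from $X$, we have $P_u+P'_v=0$
for all remaining $u$ and $v$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' and $O(\cdot)$ refer to constants depending only
on $G$ and $b$. If $N$ is bounded, then $E$ has a bounded number of
frequencies and both claims hold for large $C$. So we may assume that $N$ is
large. Passing to a subcube, we may also assume that $Q$ lies in an open
orthant.

We first choose an absolute value. Let $\F$ be generated over $\F_a$ by the
$e(\omega_\alpha)$, $\omega\in U$. Its transcendence degree over $\F_a$ is
at most $db$. Hence we can set aside at most $db$ orbits, called
{\em dependent}, so that the remaining $e(x_{k\alpha})$ are algebraically
independent over $\F$. Let $\Lambda_0$ consist of $0$, the elements of
$\Omega$, and the points of the dependent orbits with their negatives. Put
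$\Lambda_1=\Lambda_0+\Lambda_0$ and $n=3|\Lambda_1|+1$. Choose $2n$ of the
remaining orbits and call them {\em remote}. Call the others
{\em ordinary}, and let $X^{\circ}$ be their union.

Take $\|\cdot\|$ trivial on $\F$, with the following slopes. The ordinary
$x_k$ receive integer slopes lying in distinct free orbits of the group
$\{R_\gamma\}$. Since the non-free orbits lie in finitely many hyperplanes,
this can be done so that $w$ maps $X^{\circ}$ injectively into
\[
B=\Z^d\cap[-s,s]^d,\qquad s=O(N^{1/d}).
\]
Let $\mu=\max\{|h\cdot\beta|\mid h\in Q,\ \beta\in B\}$. The remote $x_k$
receive slopes whose $2nd$ coordinates, together with $1$, are linearly
independent over $\Q$. For $n$ of them we require $h\cdot w(x_k)>3\mu$ on
$Q$, and for the other $n$ we require $h\cdot w(x_k)<-3\mu$ on $Q$. The
elements of $U$ have slope zero and the weights have absolute value one. We
have no control over the slopes of $\Lambda_0$.

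Next we select two remote points with which $\Lambda_0$ does not interfere.
Fix a $\Q$-linear projection of $\R$ onto the span of the $2nd$ coordinates
which sends $1$ to $0$. Applied to each coordinate of $w(\omega)$, it gives
$\sum_k M_kw(x_k)$, with a unique rational matrix $M_k$ for each remote $k$.
Call $\{k\mid M_k\neq0\}$ the {\em trace} of $\omega$. Ordinary points and
elements of $U$ have empty trace. Call a remote index {\em spoiled} if it
belongs to the trace of an element of $\Lambda_1$ whose trace has at most
three elements. Fewer than $n$ indices are spoiled. Hence there are
unspoiled remote indices $k,l$ such that $p=x_k$ and $q=x_l$ satisfy
\begin{equation}\label{eq:remote}
h\cdot w(p)>3\mu,\qquad h\cdot w(q)<-3\mu\qquad(h\in Q).
\end{equation}

We now identify the terms of (\ref{eq:E}) with certain slopes. Apart from an
element of $U$, the frequency of a term is a sum of two summands. Each
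summand belongs to $\Lambda_0$ or is, up to sign, a remote or an ordinary
point. For a term of $E^0$ at least one summand belongs to $\Lambda_0$.

A term of slope $w(p-q)$ has trace $\{k,l\}$. If neither summand is remote,
then an element of $\Lambda_1$ has this trace. If exactly one is remote,
then the other belongs to $\Lambda_0$, and its trace has at most three
elements and contains $k$ or $l$. Both cases contradict the choice of $k$
and $l$. So both summands are remote. By linear independence the term comes
from the pair $(p,q)$ or, if $\kappa=2$, from $(-q,-p)$.

Let $v\in X^{\circ}$. A term of slope $w(p-v)$ has trace $\{k\}$. If one
summand is ordinary, then the other has trace $\{k\}$, so it is remote and
not in $\Lambda_0$. By linear independence and the injectivity of $w$ on
$X^{\circ}$, the term comes from $(p,v)$ or, if $\kappa=2$, from $(-v,-p)$.
The terms without an ordinary summand have a bounded number of slopes, so
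they occur for only a bounded number of $v$. The same reasoning applies to
the slope $w(v-q)$. Call an ordinary orbit {\em regular} if it contains none
of these exceptional $v$. All but a bounded number of orbits are regular.
For regular $u$ and $v$, the parts of $E$ with slopes $w(p-v)$, $w(u-q)$ and
$w(p-q)$ are exactly
\begin{equation}\label{eq:three}
\begin{gathered}
\kappa a_pa_v(P_p+P'_v)\,e(h\cdot(p-v)),\qquad
\kappa a_ua_q(P_u+P'_q)\,e(h\cdot(u-q)),\\
\kappa a_pa_q(P_p+P'_q)\,e(h\cdot(p-q)).
\end{gathered}
\end{equation}

Write $E=E'+E''$, where $E''$ is the sum of the terms of (\ref{eq:E}) with
both $u$ and $v$ regular. The frequencies of $E''$ have empty trace, so
(\ref{eq:three}) are also parts of $E'$. The frequencies of $E'$ lie in
$\Lambda+(\{0\}\cup X^{\circ}\cup-X^{\circ})$ for a set $\Lambda$ of bounded
size. Thus at most $3|\Lambda|$ of them share a slope, and each coordinate
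of their slopes takes at most $|\Lambda|(2s+1)=O(N^{1/d})$ values.

Suppose that $E'\neq0$. For large $C$, Lemma~\ref{lem:noncancel} gives
$h\in Q$ such that $\|E'(h)\|$ is positive and is at least the absolute
value at $h$ of each expression in (\ref{eq:three}). For regular $u,v$ we
have
\begin{equation}\label{eq:rectangle}
P_u+P'_v=(P_p+P'_v)+(P_u+P'_q)-(P_p+P'_q).
\end{equation}
Also $h\cdot w(u-v)\le2\mu$, whereas by (\ref{eq:remote}) each of
$h\cdot w(p-v)$, $h\cdot w(u-q)$ and $h\cdot w(p-q)$ exceeds $2\mu$.
Therefore every term of $E''(h)$ has absolute value less than $\|E'(h)\|$.
This gives $E(h)\ne0$, a contradiction.

Hence $E'=0$, and the expressions (\ref{eq:three}) vanish. By
(\ref{eq:rectangle}) we get $P_u+P'_v=0$ for all regular $u,v$, and so
$E''=0$ as well.
\end{proof}

\section{A proof of the main theorem}
\label{sec:proof}

By Lemma~\ref{lem:pairs} it suffices to treat a generic pair
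$(\theta,\theta')$. By (G2) there is an analytic map $\Psi$, defined near
$\theta'$, which preserves the intensities on $H$ and satisfies
$\Psi(\theta')=\theta$. We use the positions and, if they are unknown, the
logarithms of the weights as local coordinates on $\Theta$.

A tangent vector $\xi$ at $\theta$ gives each $u\in X$ a velocity
$\xi_u\in\R^d$ and a derivative $\lambda_u(\xi)$ of $\log a_u$. Put
\[
A_{uv}(\xi)=\lambda_u(\xi)+\lambda_v(\xi)+2\pi\ii\,h\cdot(\xi_u-\xi_v),
\]
an affine function of $h$. The first two derivatives of the intensity with
respect to $\theta$ are
\begin{align}
DI_\theta(\xi)&=\sum_{u,v}a_ua_vA_{uv}(\xi)\,e(h\cdot(u-v)),
\label{eq:DI}\\
D^2I_\theta(\xi,\eta)&=\sum_{u,v}a_ua_vA_{uv}(\xi)A_{uv}(\eta)\,e(h\cdot(u-v)).
\label{eq:D2I}
\end{align}
If $G$ is centrosymmetric, then $\xi_{-u}=-\xi_u$ and
$\lambda_{-u}=\lambda_u$.

Let $\partial_j$ be the derivative with respect to the first coordinate of
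$x'_j$, and put $\xi^j=\partial_j\Psi(\theta')$. Let
\begin{equation}\label{eq:b}
b_j(h)=\partial_jF_{\theta'}(h)
=2\pi\ii\,a'_j\sum_{\gamma\in G}(h\cdot R_\gamma\be_1)\,e(h\cdot\gamma x'_j),
\qquad b_j^-(h)=b_j(-h).
\end{equation}
The frequencies of $b_j$ are the points of $X'_j$. Since $\Psi$ preserves
the intensities,
\begin{equation}\label{eq:first}
DI_\theta(\xi^j)(h)=b_j(h)F_{\theta'}(-h)+b_j^-(h)F_{\theta'}(h)
\qquad(h\in H).
\end{equation}
Eliminating $F_{\theta'}$ from these equations shows that $\xi^j$ is a
translation outside a bounded number of orbits.

\begin{lemma}\label{lem:sparse}
There is $C_1=C_1(G)$ such that the following holds if the constant in
Theorem~\ref{thm:main} is at least $C_1$. For each $j$ there is a union $S$
of at most $C_1$ orbits with $A_{uv}(\xi^j)=0$ for all
$u,v\in X\setminus S$.
\end{lemma}

\begin{proof}
We may take $j=1$. If $G$ is not centrosymmetric, put
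\[
p_1=b_2b_3^--b_2^-b_3,\qquad p_2=b_3b_1^--b_3^-b_1,\qquad
p_3=b_1b_2^--b_1^-b_2.
\]
If $G$ is centrosymmetric, then $b_i^-=b_i$, and we use only the two
functions $p_1=b_2$ and $p_2=-b_1$. In both cases
$\sum_ip_ib_i=\sum_ip_ib_i^-=0$. Hence (\ref{eq:first}) gives
\[
\sum_ip_i\,DI_\theta(\xi^i)=0\qquad\mbox{on }H.
\]
The left-hand side has the form (\ref{eq:E}), with $E^0=0$ and
\[
P_u=\sum_ip_i\,\big(\lambda_u(\xi^i)+2\pi\ii\,h\cdot\xi^i_u\big),\qquad
P'_u=\sum_ip_i\,\big(\lambda_u(\xi^i)-2\pi\ii\,h\cdot\xi^i_u\big).
\]
Here $U$ consists of the frequencies of the $p_i$, so $|U|\le6|G|^2$.
Proposition~\ref{prop:extension} yields $\sum_ip_iA_{uv}(\xi^i)=0$ on $\Z^d$
for all $u,v$ outside a bounded number of orbits. Since $\theta'$ is
independent, the $p_i$ are nonzero and have disjoint sets of frequencies, by
Lemma~\ref{lem:differences}. Therefore $A_{uv}(\xi^1)=0$.
\end{proof}

Now fix $j\neq l$ and put $\zeta=\partial_j\partial_l\Psi(\theta')$. Since
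$\partial_j\partial_lF_{\theta'}=0$, a second differentiation gives
\begin{equation}\label{eq:second}
DI_\theta(\zeta)+D^2I_\theta(\xi^j,\xi^l)=b_jb_l^-+b_j^-b_l
\end{equation}
on $H$. By (\ref{eq:DI}) the first term is a double sum as in (\ref{eq:E}),
with $U=\{0\}$. By (\ref{eq:D2I}) and Lemma~\ref{lem:sparse}, the second
term involves only pairs with $u\in S$ or $v\in S$. Hence the difference of
the two sides of (\ref{eq:second}) has the form (\ref{eq:E}), with
\[
\Omega=S\cup(-S)\cup(X'_j-X'_l)\cup(X'_l-X'_j).
\]
The size of $\Omega$ is bounded in terms of $G$. So if $C(G)$ is large
enough, Proposition~\ref{prop:extension} shows that (\ref{eq:second}) holds
on all of $\Z^d$.

Let $y=\gamma x'_j$ and $y'=\gamma'x'_l$. By (\ref{eq:b}) and
Lemma~\ref{lem:differences}, the coefficient of $e(h\cdot(y-y'))$ on the
right-hand side of (\ref{eq:second}) is
\begin{equation}\label{eq:coefficient}
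4\pi^2\kappa\,a'_ja'_l\,(h\cdot R_\gamma\be_1)(h\cdot R_{\gamma'}\be_1),
\end{equation}
a nonzero polynomial. All frequencies on the left-hand side belong to $X-X$.
Thus $y-y'\in X-X$. As $j$ and $l$ were arbitrary,
Proposition~\ref{prop:differences} gives $X'_j=t+\epsilon X_{\sigma(j)}$ for
all $j$.

It remains to compare the weights. Write $x'_j-x'_l=u-v$, where $u$ and $v$
lie in the orbits $X_{\sigma(j)}$ and $X_{\sigma(l)}$ in some order. By (G3)
we may differentiate this relation, and we obtain
\[
\xi^j_u-\xi^j_v=\be_1,\qquad \xi^l_u-\xi^l_v=-\be_1.
\]
Hence the coefficient of $e(h\cdot(u-v))$ on the left-hand side of
(\ref{eq:second}) has quadratic part $4\pi^2\kappa\,a_ua_vh_1^2$. Comparison
with (\ref{eq:coefficient}) gives $a'_ja'_l=a_{\sigma(j)}a_{\sigma(l)}$ for
all $j\ne l$. The weights are positive and $N\ge3$, so
$a'_j=a_{\sigma(j)}$. Thus $\theta$ and $\theta'$ are equivalent, and
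Theorem~\ref{thm:main} is proved.

\section{The sharp constant for centrosymmetric groups}
\label{sec:centro}

Theorem~\ref{thm:main} gives the order of the required number of
intensities, but with a large constant. For a centrosymmetric group the
structure factors are real and only their signs are lost. In this case we
can replace Proposition~\ref{prop:extension} by an argument which uses the
intensities with almost no waste.

In this section $G$ is centrosymmetric and the weights are known. Let $K$ be
a compact convex set with nonempty interior which is invariant under all
$R_\gamma^\top$, such as a ball in the metric of the reciprocal lattice. Put
$H_L=\Z^d\cap LK$ as before.

We need two lemmas. We say that an affine function {\em cuts off} a subset
of a finite set if it is positive on the subset and negative on the rest.

\begin{lemma}\label{lem:cut}
Let $J\subset\R^d$ be a finite set whose affine hull has dimension $s$. Then
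some affine function cuts off $s+1$ affinely independent points of $J$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. For $s>0$ take an affine function $f\ge0$ on $J$
whose zero set $J_0$ in $J$ spans a facet of the convex hull. By induction,
some $g$ cuts off $s$ affinely independent points of $J_0$. After a small
perturbation of $g$, the values of $g/f$ on $J\setminus J_0$ are distinct.
If $t$ is slightly less than the largest of them, then $g-tf$ cuts off these
$s$ points and one point outside $J_0$.
\end{proof}

For a polynomial $q$ put
\[
\phi_k[q](h)=\sum_{\gamma\in G}q(R_\gamma^\top h)\,e(h\cdot\gamma x_k).
\]
The proof of the next lemma follows the tropical method of \cite{draisma}.

\begin{lemma}\label{lem:rank}
There is $C=C(G,K)$ such that the following holds if
$m(H_L)\ge dN+CN^{1-1/d}$. Let $\theta$ be independent and $k\ne l$. Let
$q_k,q_l$ be complex polynomials of degree at most two, and let the other
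$q_i$ be linear forms. If $\sum_{i=1}^N\phi_i[q_i]$ vanishes on $H_L$, then
all $q_i$ are zero.
\end{lemma}

\begin{proof}
Choose $\beta\in\R^d$ such that the $R_\gamma\beta$ are distinct, and let
\[
J=\{h\in H_L\mid h\cdot\beta>h\cdot R_\gamma\beta\mbox{ for all }\gamma\ne1\}.
\]
Outside finitely many hyperplanes every orbit in $H_L$ meets $J$, so
$|J|\ge m(H_L)-O(L^{d-1})$. We divide $J$ into blocks, using the layers on
which $h_d$ is constant.

If $C$ is large, then so is $L$, and $J$ contains two cubes of side three
which occupy different layers. These are two of the blocks. We discard the
other points of their six layers and of the layer $h_d=0$. From each
remaining layer we repeatedly cut off $d$ affinely independent points by
Lemma~\ref{lem:cut}, as long as the rest spans the layer. Each such block is
a basis of $\R^d$, because the layer does not contain $0$. The rest of a
layer has $O(L^{d-2})$ points, and is empty if $d=1$. In total
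$O(L^{d-1})=O(m(H_L)^{1-1/d})$ points are unused. So for large $C$ we obtain
at least $N-2$ bases. We keep $N-2$ of them and the two cubes.

List these blocks by decreasing $h_d$, and within a layer in the order of
removal. There is an affine function $g_i$ which is positive on the $i$-th
block and negative on all later ones. For a basis, add to the cutting
function a large multiple of $h_d-c$, where $h_d=c$ is its layer; for a
cube, use a function of $h_d$. For small $\delta>0$ the function
$\ell_i=\delta^ig_i$ exceeds all the other $\ell_{i'}$ on the $i$-th block.
Renumber the blocks as $B_1,\dots,B_N$, together with the $\ell_i$, so that
$B_k$ and $B_l$ are the cubes.

Take an absolute value trivial on $\F_a$ with
$w(x_i)=T\beta+\nabla\ell_i$. Here $T$ is so large that
$h\cdot w(x_i)>h\cdot R_\gamma w(x_i)$ for all $i$, all $h\in J$ and all
$\gamma\neq1$. Let $\nu_i$ be the largest absolute value of a coefficient of
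$q_i$. Then $\|q_i(h)\|\le\nu_i$ on $\Z^d$. Equality holds at some point of
$B_i$, since the coefficients of $q_i$ are rational combinations of its
values there. For $h\in J$ we have
\[
\|q_i(R_\gamma^\top h)\,e(h\cdot\gamma x_i)\|
\le\nu_i\exp(-\ell_i(0))\,\exp(\ell_i(h)+Th\cdot\beta),
\]
and the inequality is strict if $\gamma\ne1$ and $q_i\ne0$. Suppose that
some $q_i$ is nonzero. Choose $i$ maximizing $\nu_i\exp(-\ell_i(0))$, and
choose $h\in B_i$ with $\|q_i(h)\|=\nu_i$. At this $h$ the term with index
$i$ and $\gamma=1$ is larger than every other term. Hence the sum does not
vanish.
\end{proof}

We now obtain a bound which agrees asymptotically with
Proposition~\ref{prop:lower}.

\begin{theorem}\label{thm:centro}
Let $G$ be centrosymmetric, let the weights be known and let $N\ge7$. There
is $C=C(G,K)$ such that $H_L$ determines a generic structure whenever
\[
m(H_L)\ge dN+CN^{1-1/d}.
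\]
\end{theorem}

\begin{proof}
Let $(\theta,\theta')$ be a generic pair. The structure factors are real and
analytic. So on a connected neighborhood of the pair in $Z$ we have
\begin{equation}\label{eq:signs}
F_\theta(h)=\epsilon_hF_{\theta'}(h)\qquad(h\in H_L)
\end{equation}
with constant signs $\epsilon_h$. For a tangent vector
$\xi=(\xi_1,\dots,\xi_N)$ let $\xi_i^*$ be the linear form $h\cdot\xi_i$.
Then
\[
DF_\theta(\xi)=2\pi\ii\sum_ia_i\phi_i[\xi_i^*],\qquad
D^2F_\theta(\xi,\eta)=-4\pi^2\sum_ia_i\phi_i[\xi_i^*\eta_i^*].
\]
By Lemma~\ref{lem:rank}, $DF_\theta$ and $DF_{\theta'}$ are injective as
maps to functions on $H_L$. Together with (G2) and (\ref{eq:signs}), this
shows that $Z$ is locally the graph of a diffeomorphism $\Psi$ with
$\Psi(\theta')=\theta$. Define $\xi^j$ and $b_j$ as in
Section~\ref{sec:proof}.

We claim that $\xi^j$ has only one nonzero component. Let $k\ne l$. The
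vectors $\eta$ with $\eta_i=0$ for $i\ne k,l$ form a space of dimension
$2d$. It contains some $\eta\ne0$ for which $\eta'=(D\Psi)^{-1}\eta$
satisfies $\eta'_j=0$. Differentiate (\ref{eq:signs}) by $\partial_j$ and
then in the direction $\eta'$. The right-hand side becomes zero, since $b_j$
depends only on $x'_j$. We get
\[
D^2F_\theta(\xi^j,\eta)+DF_\theta(\zeta)=0\qquad\mbox{on }H_L
\]
for some $\zeta$. Lemma~\ref{lem:rank} applies, and the quadratic parts give
$(\xi^j_k)^*\eta_k^*=(\xi^j_l)^*\eta_l^*=0$. Hence $\xi^j_k=0$ or
$\xi^j_l=0$, which proves the claim.

Thus $c_j=DF_\theta(\xi^j)$ has at most $|G|$ frequencies, all in $X$, and
$c_j(h)=\epsilon_hb_j(h)$ on $H_L$. For $j\ne l$ the exponential polynomial
$b_jb_l-c_jc_l$ has at most $2|G|^2$ frequencies and vanishes on $H_L$. For
large $C$ this set contains a cube of side $8|G|^2$, so $b_jb_l=c_jc_l$ on
$\Z^d$. Every point of $X'_j+X'_l=X'_j-X'_l$ is a frequency of $b_jb_l$, and
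therefore lies in $X+X=X-X$. Proposition~\ref{prop:differences} gives
$X'_j=t+X_{\sigma(j)}$ for all $j$.

Finally take $h\in H_L$ such that the $R_\gamma^\top h$ are distinct. The
numbers $\phi_k[1](h)$ are real, and $I_\theta(h)=I_{\theta'}(h)$ reads
\[
\sum_ka_k\phi_k[1](h)=\pm\sum_ja_j\phi_{\sigma(j)}[1](h).
\]
These numbers are linearly independent over $\F_a$, because $\theta$ is
independent. By positivity $a_j=a_{\sigma(j)}$ for all $j$. So $\theta$ and
$\theta'$ are equivalent, and Lemma~\ref{lem:pairs} applies.
\end{proof}

We close the section with some examples of the two theorems.

\begin{example}
For $P2_1/c$ we have $d=3$ and $|G|=4$, so $m(H_L)=|H_L|/4+O(L^2)$. By
Theorem~\ref{thm:centro} and Proposition~\ref{prop:lower}, uniqueness sets
in when $|H_L|=12N+O(N^{2/3})$. More generally, for every centrosymmetric
space group in three dimensions, it sets in when $H_L$ has asymptotically
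three points for each atom of a primitive cell.
\end{example}

\begin{example}
Let $d=1$, let $G$ be trivial and let the weights be unknown. By
Theorem~\ref{thm:main}, the absolute values of $O(N)$ consecutive Fourier
coefficients determine a generic positive measure with $N$ atoms on the
circle. Together with the case $d>1$, this answers the question of
\cite{beinert-rezaei} for periodic signals with positive weights.
\end{example}

\begin{example}
Genericity cannot be dropped. Let $G$ be trivial, let the weights be equal,
and let $A,B\subset\T$ be generic sets of three points. The sets $A+B$ and
$A-B$ of nine points are not equivalent, but they have the same intensity at
every $h$. This construction is classical; see \cite{rosenblatt-seymour}.
\end{example}

\section{Discussions}
\label{sec:discussions}

We have shown that, for every space group, the number of lowest-order
intensities needed to determine a generic crystal is of order $N$. We found
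the leading constant only for centrosymmetric groups with known weights. In
the other cases our constant is explicit in principle, but far too large for
practical use. We conjecture that $(d+o(1))N$ lowest-order intensities,
counted up to the matrices $\pm R_\gamma^\top$, suffice for every space
group when the weights are known, and $(d+1+o(1))N$ when they are unknown.
The elimination in Lemma~\ref{lem:sparse} involves three tangent vectors at
once, so another idea seems necessary to reach these values.

Our atoms are points in general position, and the competing structure has
the same space group and the same number of orbits. Atoms of a common known
shape are covered, since a nonvanishing common form factor can be divided
out. Atoms with different form factors and atoms on special positions are
not covered. Finally, the proofs give neither an algorithm nor a bound on
the effect of noise. It would be of interest to know how the conditioning of
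the problem depends on $N$ at the resolution of
Corollary~\ref{cor:resolution}.

\end{document}
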